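\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
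\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ei}{\mathbb E_\infty}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\mm}{/\!\!/}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\separ}{\begin{center}$*\quad*\quad*$\end{center}}

\title{The Picard group of a noetherian rational $\Ei$-ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a rational $\Ei$-ring $A$ with noetherian homotopy ring we construct a logarithm $\Pic(A)\to\pi_{-1}A$ with kernel $\Pic(\pi_*A)$, and we determine its image when $\pi_{\ev}A$ is a G-ring. This completes a calculation left open by Mathew. The proof passes through the category of complete modules over a complete local ring. We compute its Picard group and decide which of its invertible objects are perfect.
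\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invertible graded module over the homotopy ring of an $\Ei$-ring $A$ is realized by an essentially unique invertible $A$-module. This gives an injection
\[
\Pic(\pi_*A)\longrightarrow\Pic(A),
\]
and the basic problem about the Picard group of $A$ is to find the cokernel. It vanishes under suitable connectivity or regularity hypotheses \cite{BR05,MS16}, and it can often be computed by descent from a ring that satisfies them \cite{MS16}. Over $\Q$ one can hope to do without such hypotheses. For a rational $\Ei$-ring with noetherian homotopy ring, Mathew \cite{Mat17} constructed residue fields and used them to describe both the thick subcategories of perfect modules and the Galois theory in terms of $\pi_*A$. For the Picard group he showed that the cokernel above is torsion-free \cite[Theorem~1.6]{Mat17}, and left its determination open. To our knowledge this has remained the best general result.

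In complex geometry, the exponential turns a class in $H^1(X,\mathcal O_X)$ into a line bundle. The counterpart of this cohomology group is $\pi_{-1}A$, so it is natural to look there for the cokernel. Two things get in the way. First, the module category of $A$ is generated by the unit. When $A$ is the ring of cochains on a circle, for instance, it sees only unipotent local systems, and the exponential of a nonzero class is not among them. Second, the exponential is a power series, so its values can be expected to exist only after completion.

The goal of this paper is to show that these are the only two obstacles. Suppose for a moment that $A$ has a unit in degree two. For a prime $\fp$ of $\pi_0A$, let $I_\fp$ be the fiber of the map from $A$ to its residue field $\kappa(\fp)$, and put
\[
N_\fp(A)\coloneqq\operatorname{im}\bigl(\pi_{-1}(I_\fp\otimes_AI_\fp)\to\pi_{-1}A\bigr),
\qquad N(A)\coloneqq\bigcap_\fp N_\fp(A).
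\]
Equivalently, $N_\fp(A)$ is the kernel of the suspension map $\pi_{-1}A\to\pi_0(\kappa(\fp)\otimes_A\kappa(\fp))$. In general we adjoin a unit $u$ of degree two and put $N(A)\coloneqq\pi_{-1}A\cap N(A[u^{\pm1}])$. This is a $\pi_0A$-submodule of $\pi_{-1}A$, whose elements we call \emph{decomposable}.

\begin{ThmAlpha}[Theorem~\ref{thm:log}]\label{thm:A}
Let $A$ be a noetherian rational $\Ei$-ring. There is a natural exact sequence
\[
0\longrightarrow\Pic(\pi_*A)\longrightarrow\Pic(A)\xrightarrow{\ \log\ }N(A).
\]
\end{ThmAlpha}

Since $N(A)$ is a rational vector space, this contains Mathew's theorem. To describe the image, write $\mathfrak X_A$ for the quotient stack $[\Spec(\pi_{\ev}A)/\Gm]$, where $\pi_{2j}A$ has weight $j$. If $A$ has a unit in degree two, this is just $\Spec(\pi_0A)$. Recall that a G-ring is a noetherian ring with geometrically regular formal fibers; every excellent ring is one.

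\begin{ThmAlpha}[Theorem~\ref{thm:image}]\label{thm:B}
Let $A$ be a noetherian rational $\Ei$-ring such that $\pi_{\ev}A$ is a G-ring. There is a natural exact sequence
\[
0\longrightarrow\Pic(\pi_*A)\longrightarrow\Pic(A)\xrightarrow{\ \log\ }N(A)\xrightarrow{\ \delta\ }H^2(\mathfrak X_A,\Gm).
\]
\end{ThmAlpha}

The class $\delta(a)$ is that of the gerbe of local exponentials of $a$. It vanishes when $A$ has a unit in degree two and $(\pi_0A)_{\mathrm{red}}$ is regular (Corollary~\ref{cor:regular}), but not in general (Example~\ref{exa:cone}). We do not know whether the G-ring hypothesis can be removed.

\separ

Both theorems are deduced from the complete local case. Here there are two Picard groups to consider: that of $A$, and that of the category $\Mod(A)^\wedge_\fm$ of complete modules. The second is an analogue in characteristic zero of the $K(n)$-local Picard group of \cite{HMS94}. For an ordinary complete noetherian local ring the two agree, because dualizable complete complexes are perfect \cite{BIKP24,BS24}. In other settings, such as modular representation theory, completion creates many new dualizable objects \cite{CI24}. We can say exactly which new invertible objects it creates.

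\begin{ThmAlpha}[Theorem~\ref{thm:complete}]\label{thm:C}
Let $A$ be a noetherian rational $\Ei$-ring with a unit in degree two, and suppose that $(\pi_0A,\fm)$ is complete local. There is an isomorphism
\[
\Pic\bigl(\Mod(A)^\wedge_\fm\bigr)\cong\Z/2\oplus N_\fm(A),
\]
under which $\Pic(A)$ corresponds to the subgroup $\Z/2\oplus N(A)$.
\end{ThmAlpha}

When $\pi_0A$ is artinian, we prove this by comparing additive and multiplicative descent along extensions that kill nilpotent classes. The comparison of the two descent spectral sequences is due to Mathew and Stojanoska \cite{MS16}, and the rational logarithm on units is discussed by Rezk \cite{Rez06}. Taking a limit then gives an invertible complete module $L_a$ for each $a\in N_\fm(A)$. The main difficulty is to understand $L_a$ away from the closed point. For this we place the powers $L_a^n$ in a family over a formal affine line, and use finite generation to pass between the formal neighborhood of the origin and the integer points of that line.

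\medskip
\noindent\textbf{Organization of the paper.}
In Section~\ref{sec:residue} we recall Mathew's residue fields and introduce decomposable classes. Section~\ref{sec:artin} treats artinian rings, and Section~\ref{sec:complete} proves Theorem~\ref{thm:C}. We construct the logarithm in Section~\ref{sec:log} and determine its image in Section~\ref{sec:image}. Section~\ref{sec:examples} contains examples from topology and algebraic geometry.

\section{Residue fields and decomposable classes}\label{sec:residue}

We begin with conventions. All $\Ei$-rings are algebras over $\Q$, and algebras over them are $\Ei$-algebras unless we say otherwise. The image of $a\in\pi_*A$ in an $A$-algebra $B$ is written $a_B$.

\begin{Def}
An $\Ei$-ring $A$ is \emph{noetherian} if $\pi_{\ev}A$ is a noetherian ring and $\pi_{\mathrm{odd}}A$ is a finitely generated module over it. It is \emph{periodic} if $\pi_2A$ contains a unit. It is \emph{artinian} if it is periodic and noetherian and $\pi_0A$ is an artinian local ring.
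\end{Def}

\begin{Not}
We write $A[t]$ for the free $A$-algebra on a class of degree zero, and $A[u^{\pm1}]$ for the free $A$-algebra on a unit of degree two. For $c\in\pi_nA$ we put $A\mm c\coloneqq A\otimes_{\Sym(\Q[n])}\Q$. A map of $A$-algebras out of $A\mm c$ is a nullhomotopy of $c$ in the target. If $n$ is even, the underlying module of $A\mm c$ is the cofiber of $c$.

The categorical dimension of an invertible object squares to $1$. We write $\Pic^0$ for the group of invertible objects of dimension $1$. If $\Spec(\pi_0A)$ is connected, then $\Pic^0(A)$ has index two in $\Pic(A)$, and $\Sigma A$ represents the other coset.
\end{Not}

\begin{Thm}[Mathew {\cite[Theorems~1.2 and~1.3, and \S2.3]{Mat17}}]\label{thm:mathew}
Let $A$ be periodic and noetherian.
\begin{enumerate}
\item For every prime $\fp$ of $\pi_0A$ there is an $A$-algebra $\kappa(\fp)$ with homotopy in even degrees such that $\pi_0\kappa(\fp)$ is the residue field $k(\fp)$.
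\item If $E$ is an associative algebra in $\Mod(A)$ with $\kappa(\fp)\otimes_AE=0$ for all $\fp$, then $E=0$.
\item For $y_1,\dots,y_r\in\pi_0A$, the map $\pi_0A/(y_1,\dots,y_r)\to\pi_0(A\mm(y_1,\dots,y_r))$ is a finite universal homeomorphism.
\end{enumerate}
\end{Thm}

\begin{Def}
Let $A$ be periodic and noetherian. A \emph{Koszul quotient of $A$ at $\fp$} is an algebra $A_\fp\mm(y_1,\dots,y_r)$, where the $y_i\in\fp$ generate an ideal of finite colength in $(\pi_0A)_\fp$.
\end{Def}

A Koszul quotient is artinian by Theorem~\ref{thm:mathew}(c), and it maps to $\kappa(\fp)$. Every map from $A$ to an artinian $\Ei$-ring factors through a Koszul quotient.

\begin{Lem}\label{lem:detect}
Let $A$ be periodic and noetherian. An $A$-module $X$ is zero if $B\otimes_AX=0$ for all Koszul quotients $B$. A class $a\in\pi_*A$ is zero if $a_B=0$ for all Koszul quotients $B$.
\end{Lem}

\begin{proof}
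If $X\neq0$, choose $\fp$ minimal in the support of $\pi_*X$. Then $\pi_*X_\fp$ is nonzero and $\fp$-power torsion, and these two properties pass to the cofiber of any $y\in\fp$. For the second statement, $\lim_nA_\fp\mm(y_1^n,\dots,y_r^n)$ is the completion of $A_\fp$, whose homotopy is the $\fp$-adic completion of $\pi_*A_\fp$. There is no $\lim^1$ term, as the homotopy groups in the tower have finite length. Now apply Krull's intersection theorem.
\end{proof}

\begin{Rem}\label{rem:descent}
We write $C^\bullet$ for the \v Cech nerve of a map $A\to C$. The map is \emph{descendable} if $A$ lies in the thick tensor ideal generated by $C$. In that case $\Mod(A)\simeq\Tot\Mod(C^\bullet)$. Descendable maps are closed under composition and base change, and include the faithfully flat \'etale maps. See \cite[\S3]{Mat16}.
\end{Rem}

\begin{Rem}\label{rem:edge}
Let $K^\bullet$ be a cosimplicial spectrum. The spectrum $\Tot\tau_{\le-1}K^\bullet$ has homotopy in degrees $\le-1$, and its $\pi_{-1}$ is a subgroup of $\pi_{-1}K^0$. Hence
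\begin{equation}\label{eq:tot}
\begin{gathered}
\pi_0\Tot\tau_{\ge0}K^\bullet=\pi_0\Tot K^\bullet,\\
\pi_{-1}\Tot\tau_{\ge0}K^\bullet=\ker(\pi_{-1}\Tot K^\bullet\to\pi_{-1}K^0).
\end{gathered}
\end{equation}
Now let $A\to C$ be any map, with fiber $I$, and let $a\in\pi_{-1}A$ satisfy $a_C=0$. By \eqref{eq:tot}, the map $\tau_{\ge0}C^\bullet\to\pi_0C^\bullet$ assigns to $a$ a class $e_C(a)\in H^1(\pi_0C^\bullet)$. It vanishes exactly when $a$ dies in $\Tot_1C^\bullet$. As $\Tot_1C^\bullet$ is the cofiber of $I\otimes_AI\to A$ \cite[Proposition~2.14]{MNN17}, we see that $e_C(a)=0$ if and only if $a$ lifts to $I\otimes_AI$.
\end{Rem}

\begin{Def}
Let $A$ be periodic and noetherian, and let $I_\fp\coloneqq\fib(A\to\kappa(\fp))$. We write $N_\fp(A)$ for the image of $\pi_{-1}(I_\fp\otimes_AI_\fp)\to\pi_{-1}A$, and $N(A)$ for the intersection of these submodules over all primes $\fp$ of $\pi_0A$.
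\end{Def}

For example, a class of degree $-1$ lies in $N_\fp(A)$ if it is a product of two classes that vanish in $\kappa(\fp)$.

\begin{Rem}\label{rem:suspension}
Put $\kappa=\kappa(\fp)$. The graded field $\pi_*\kappa$ is generated by the image of $\pi_*A$, so the two maps $\pi_*\kappa\to\pi_*(\kappa\otimes_A\kappa)$ agree. Thus $\pi_*(\kappa\otimes_A\kappa)$ is a Hopf algebra over $\pi_*\kappa$, and $H^1(\pi_0\kappa^\bullet)$ is its group of primitives of degree zero. Since $\pi_{-1}\kappa=0$, Remark~\ref{rem:edge} gives a \emph{suspension map}
\[
\sigma_\fp\coloneqq e_\kappa\colon\pi_{-1}A\longrightarrow\pi_0(\kappa\otimes_A\kappa)
\]
with kernel $N_\fp(A)$. It factors through $\pi_{-1}A_\fp$. Note that $\sigma_\fp(a)$ is zero as soon as it is nilpotent. Indeed, if $z$ is primitive of degree zero and $n\ge2$ is minimal with $z^n=0$, then $1,z,\dots,z^{n-1}$ are linearly independent, which contradicts $\sum_i\binom niz^i\otimes z^{n-i}=0$.
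\end{Rem}

\begin{Lem}\label{lem:N}
Let $A$ be periodic and noetherian.
\begin{enumerate}
\item If $A\to A'$ is a map of periodic noetherian $\Ei$-rings and $\fp'$ lies over $\fp$, then $N_\fp(A)$ maps into $N_{\fp'}(A')$.
\item Let $y_1,\dots,y_r$ generate $\fp$, and put $B=A_\fp\mm(y_1^2,\dots,y_r^2)$. Then $a\in N_\fp(A)$ if and only if $a_B\in N(B)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Writing $I_\fp$ as a filtered colimit of perfect modules, we see that $a\in N_\fp(A)$ if and only if $a$ factors through $\eta\otimes\eta$ for some map $\eta\colon X\to A$ with $X$ perfect and $\kappa(\fp)\otimes\eta=0$. Let $K$ be any $A$-algebra whose homotopy ring is a graded field, such that $\pi_0A\to\pi_0K$ has kernel $\fp$. Then $K\otimes_A\kappa(\fq)=0$ for $\fq\ne\fp$, so $K\otimes_A\kappa(\fp)\ne0$ by Theorem~\ref{thm:mathew}(b). Base change to this algebra is faithful from both $K$ and $\kappa(\fp)$. Hence $\kappa(\fp)\otimes\eta=0$ if and only if $K\otimes\eta=0$. This shows that $N_\fp(A)$ does not depend on the choice of residue field, and taking $K=\kappa(\fp')$ proves (a).

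For (b), let $S=\Q[Y_1,\dots,Y_r]\to A$ classify the $y_i$, and let $S_0\subseteq S$ be generated by the $Y_i^2$. Factor $S\to\kappa\coloneqq\kappa(\fp)$ through $\Q$. This makes $\kappa$ a residue field of $B=A_\fp\otimes_{S_0}\Q$, and
\[
\kappa\otimes_B\kappa\simeq(\kappa\otimes_A\kappa)\otimes_{\Q\otimes_{S_0}\Q}\Q.
\]
The algebra $\Q\otimes_{S_0}\Q$ is free on $r$ classes of degree one, and these die in $\Q\otimes_S\Q$. Therefore $\kappa\otimes_B\kappa$ is a polynomial algebra over $\kappa\otimes_A\kappa$. The suspension of $a$ thus vanishes if and only if that of $a_B$ does.
\end{proof}

\begin{Def}
For an arbitrary noetherian $A$ we put $N(A)\coloneqq\pi_{-1}A\cap N(A[u^{\pm1}])$. If $A$ is periodic, it is a retract of $A[u^{\pm1}]$, so this agrees with the earlier definition by Lemma~\ref{lem:N}(a).
\end{Def}

\section{The artinian case}\label{sec:artin}

For an $\Ei$-ring $C$, write $\overline C\coloneqq(\pi_0C)_{\mathrm{red}}$ and define connective spectra
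\[
\fn(C)\coloneqq\fib(\tau_{\ge0}C\to\overline C),\qquad
\fn^\times(C)\coloneqq\fib(\gl C\to\overline C{}^\times).
\]
We need the following standard comparison in a coherently natural form.

\begin{Lem}\label{lem:exp}
There is an equivalence $\fn\simeq\fn^\times$ of functors from $\Ei$-rings to spectra.
\end{Lem}

\begin{proof}
Let $F(C)\subseteq\Omega^\infty C$ be the union of the nilpotent components. Both functors are grouplike commutative monoid structures on $F$, the second after translation by $1$. We have $F\simeq\colim_n\Map(\Q[t]/t^n,-)$: the fiber of the right-hand side over $x\in\Omega^\infty C$ is the space of nullhomotopies of $1$ in $C[x^{-1}]$, which is contractible if $x$ is nilpotent and empty otherwise. It follows that
\[
\Map(F^m,F)\simeq\lim_nF\bigl(\Q[t_1,\dots,t_m]/(t_1^n,\dots,t_m^n)\bigr)
\]
is the set of power series without constant term. So the finite powers of $F$ span an ordinary category, and the two structures are determined by their formal group laws $t_1+t_2$ and $t_1+t_2+t_1t_2$. The series $e^t-1$ is an isomorphism between them.
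\end{proof}

\begin{Def}
For a descendable map $A\to C$ we put $H(C/A)\coloneqq\pi_{-1}\Tot\fn(C^\bullet)$. This is a $\pi_0A$-module, functorial for commutative squares.
\end{Def}

\begin{Rem}
By descent and \eqref{eq:tot}, the definition of $\fn$ gives an exact sequence of $\pi_0A$-modules
\begin{equation}\label{eq:add}
\pi_0A\to H^0(\overline{C^\bullet})\to H(C/A)\to\ker(\pi_{-1}A\to\pi_{-1}C)\to H^1(\overline{C^\bullet}),
\end{equation}
whose last map is the reduction of $e_C$. Let $\pic$ denote the Picard spectrum. Applying \eqref{eq:tot} to $\Sigma^{-1}\pic(C^\bullet)$, whose connective cover is $\gl C^\bullet$, and using Lemma~\ref{lem:exp}, we also get an exact sequence
\begin{equation}\label{eq:mult}
(\pi_0A)^\times\to H^0(\overline{C^\bullet}{}^\times)\to H(C/A)\to\ker(\Pic A\to\Pic C)\to H^1(\overline{C^\bullet}{}^\times).
\end{equation}
\end{Rem}

We apply this to the following maps. The two kinds of cell attachment involved are those used in \cite[\S\S2--3]{Mat17}.

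\begin{Def}
A \emph{nil-extension} is a finite composite of maps $C\to C\mm c$ in which $c\in\pi_*C$ is homogeneous and nilpotent.
\end{Def}

\begin{Rem}
Nil-extensions are closed under base change, hence under tensor products. They are descendable. Indeed, if $c$ has even degree and $c^n=0$, then $C$ is a retract of the cofiber of $c^n$, which is built from shifts of $C\mm c$. If $c$ has odd degree $d$, then $\Sym(\Q[d])=\Q\oplus\Q[d]$, so already $\Sym(\Q[d])\to\Q$ is descendable.
\end{Rem}

For the rest of this section $B$ is artinian, with residue field $\kappa$ and $k=\pi_0\kappa$. We abbreviate $\kappa[t_1,\dots,t_m]$ to $\kappa[t]$, for varying $m$.

\begin{Lem}\label{lem:point}
Every nil-extension $C$ of $B$ admits a map of $B$-algebras $\psi\colon C\to\kappa[t]$ such that $\kappa[t]\otimes_CE\ne0$ for each nonzero associative algebra $E$ in $\Mod(C)$. Consequently, homogeneous classes killed by $\psi$ are nilpotent, $\overline C{}^\times=k^\times$, and base change along $\psi$ is conservative on perfect modules.
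\end{Lem}

\begin{proof}
For $C=B$ this is Theorem~\ref{thm:mathew}(b). The property required of $\psi$ is stable under composition and base change. Suppose that $\psi$ is given and that $c\in\pi_dC$ is nilpotent. Then $\psi(c)=0$, so
\[
\kappa[t]\otimes_C(C\mm c)\simeq\kappa[t]\otimes\Sym(\Q[d+1]).
\]
For $d$ odd this is a polynomial algebra on one more variable, by periodicity. For $d$ even we compose with the augmentation to $\kappa[t]$, which is descendable. For the consequences, take $E$ to be a localization $C[f^{-1}]$ or the endomorphism algebra of a perfect module, and note that $k\subseteq\overline C\subseteq k[t]$.
\end{proof}

\begin{Lem}\label{lem:triangular}
Let $X$ be a finite cell $B$-module. There are a nil-extension $C$ of $B$ and homogeneous bases $e_1,\dots,e_r$ of $\pi_*(C\otimes_BX)$ over $\pi_*C$ and $v_1,\dots,v_r$ of $\pi_*(\kappa\otimes_BX)$ over $\pi_*\kappa$ such that
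\[
\psi(e_i)\in v_i+\sum_{j<i}\pi_*\kappa[t]\cdot v_j
\]
for all $i$ and every map of $B$-algebras $\psi\colon C\to\kappa[t]$.
\end{Lem}

\begin{proof}
The conclusion is preserved by further nil-extensions. Suppose it holds for $X$, and attach a cell along $\alpha\in\pi_*X$. Write the images of $\alpha$ as $\sum c_ie_i$ and $\sum\gamma_iv_i$.

If all $\gamma_i$ vanish, then every $\psi$ kills the $c_i$. They are nilpotent by Lemma~\ref{lem:point}, so after a nil-extension they are zero. Take for $e_{r+1}$ and $v_{r+1}$ any lifts of the new cell.

Otherwise, let $j$ be maximal with $\gamma_j\ne0$. Then $\psi(c_j)=\gamma_j$ for every $\psi$. As $\gamma_j$ lifts to a unit of $\pi_*B$, the class $c_j$ is a unit plus a nilpotent, hence a unit. The images of the $e_i$ and $v_i$ with $i\ne j$ are then bases for the new module. The displayed condition persists, since $v_j$ becomes a combination of the $v_i$ with $i<j$.
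\end{proof}

\begin{Cor}\label{cor:kill}
Every $L\in\Pic^0(B)$ becomes trivial over a nil-extension. Every map $\eta\colon Y\to B$ with $Y$ perfect and $\kappa\otimes\eta=0$ becomes null over a nil-extension.
\end{Cor}

\begin{proof}
Exhibit $L$ as a retract of a finite cell module $X$, and choose $C$ and bases as in Lemma~\ref{lem:triangular}. Write a generator of $\pi_*(\kappa\otimes_BL)$ as $\sum\gamma_iv_i$, and let $j$ be maximal with $\gamma_j\ne0$. The $e_j$-coordinate restricts to a map from $C\otimes_BL$ to a shift of $C$. After base change along any $\psi$, this map sends the generator to the unit $\gamma_j$. It is therefore an equivalence by Lemma~\ref{lem:point}, and the shift is even because $L$ has dimension $1$.

For the second statement we may assume that $Y$ is a finite cell module. The classes $\eta(e_i)$ are killed by every $\psi$, so they are nilpotent and die in a further nil-extension.
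\end{proof}

\begin{Thm}\label{thm:artin}
For artinian $B$ there is an isomorphism $\log\colon\Pic^0(B)\to N(B)$, natural in $B$. We denote its inverse by $\exp$.
\end{Thm}

\begin{proof}
Let $C$ be a nil-extension of $B$. Each $C^n$ is a nil-extension too, so the cosimplicial group $\overline{C^\bullet}{}^\times$ is constant at $k^\times$. By \eqref{eq:mult},
\[
H(C/B)\cong\ker(\Pic B\to\Pic C)\subseteq\Pic^0(B).
\]
Let $\psi$ be as in Lemma~\ref{lem:point}, and let $\psi_0\colon C\to\kappa$ be its value at $t=0$. If $f\in H^0(\overline{C^\bullet})$, then applying $(\psi,\psi_0)\colon C\otimes_BC\to\kappa[t]$ gives $\psi(f)=\psi_0(f)\in k$. Thus $H^0(\overline{C^\bullet})=k$, and $H(C/B)\to\pi_{-1}B$ is injective by \eqref{eq:add}. Any two nil-extensions map to their tensor product, so by Corollary~\ref{cor:kill} these maps assemble to an injection $\log\colon\Pic^0(B)\to\pi_{-1}B$. It is natural because nil-extensions are stable under base change.

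If $a$ comes from $H(C/B)$, then by \eqref{eq:add} the class $e_C(a)$ is represented by a nilpotent cocycle. Its image under $\psi_0$ is the suspension of $a$, so $a\in N(B)$ by Remark~\ref{rem:suspension}.

Conversely, let $a\in N(B)$. Then $a$ factors through $\eta\otimes\eta$ for some $\eta\colon Y\to B$ with $Y$ perfect and $\kappa\otimes\eta=0$. Choose a nil-extension $C$ over which $\eta$ is null. Then $\eta$ lifts to the fiber of $B\to C$, so $a_C=0$ and $e_C(a)=0$ by Remark~\ref{rem:edge}. By \eqref{eq:add}, $a$ comes from $H(C/B)$.
\end{proof}

The same construction interpolates the powers of an invertible module.

\begin{Prop}\label{prop:family}
To $a\in N(B)$ one can assign an element $E(a)\in\Pic(B[\lambda])$, naturally in the artinian $\Ei$-ring $B$, with the following property. For every map $B[\lambda]\to B'$ with $B'$ artinian, the image of $E(a)$ in $\Pic(B')$ is $\exp\bigl((\lambda a)_{B'}\bigr)$.
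\end{Prop}

\begin{proof}
Choose a nil-extension $C$ and $h\in H(C/B)$ mapping to $a$. Let $E(a)$ be the image of $\lambda h\in H(C[\lambda]/B[\lambda])$ under the map in \eqref{eq:mult}. Two choices of $h$ agree over the tensor product of the corresponding nil-extensions, by the injectivity proved above. Hence $E(a)$ is well defined and natural. The image of $\lambda h$ in $H(C\otimes_BB'/B')$ maps to $(\lambda a)_{B'}$ under \eqref{eq:add} and to the image of $E(a)$ under \eqref{eq:mult}, which is the last claim.
\end{proof}

\section{Invertible objects in the completion}\label{sec:complete}

Throughout this section, $A$ is periodic and noetherian and $R=\pi_0A$ is a complete local ring with maximal ideal $\fm=(x_1,\dots,x_r)$.

\begin{Not}
Let $S=\Q[X_1,\dots,X_r]\to A$ classify the $x_i$, and put $S_m=S/(X_1^m,\dots,X_r^m)$. For an $A$-algebra $P$ put $P_m=P\otimes_SS_m$. We only use the algebras
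\[
P=A[\lambda]\qquad\text{and}\qquad P=A[\lambda]/(\lambda-n)^j\quad(n\in\Z,\ j\ge1),
\]
and we call those of the second kind, which include $A$, \emph{finite}. A finite $P$ is complete, and each $P_m$ is then artinian. The completion $A'$ of $A[\lambda]$ has $\pi_*A'=\pi_*A\otimes_RR'$, where $R'$ is the $\fm$-adic completion of $R[\lambda]$. We put
\[
\cat D(P)\coloneqq\lim_m\Perf(P_m),
\]
and write $\Gamma$ for the spectrum of maps out of the unit, so that $\Gamma M=\lim_mM_m$.
\end{Not}

The next lemma is well known.

\begin{Lem}\label{lem:limit}
There is a symmetric monoidal equivalence $\Mod(P)^\wedge_\fm\simeq\lim_m\Mod(P_m)$, so $\cat D(P)$ is the category of dualizable complete $P$-modules. For $M\in\cat D(A[\lambda])$, each $\pi_i\Gamma M$ is a finitely generated $R'$-module.
\end{Lem}

\begin{proof}
A complete module $M$ is the limit of the $M\otimes_SS_m$. Conversely, let $(M_l)$ be a compatible system with limit $M$. As $S_m$ is perfect over $S$,
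\[
M\otimes_SS_m\simeq\lim_{l\ge m}M_l\otimes_{S_l}(S_l\otimes_SS_m).
\]
The fiber $F_l$ of $S_l\otimes_SS_m\to S_m$ has homotopy in degrees $1,\dots,r$, and $F_{l+m}\to F_l$ is zero on homotopy. Hence $F_{l+rm}\to F_l$ is null as a map of $S_{l+rm}$-modules, and $M\otimes_SS_m\simeq M_m$. This proves the equivalence.

For the last claim, the homotopy groups of $\Gamma M/(x_1,\dots,x_r)=M_1$ are finitely generated. Remove the $x_i$ one at a time, using that a derived complete $R'$-module $H$ is finitely generated if $H/x_iH$ is.
\end{proof}

\begin{Prop}\label{prop:formal}
If $P$ is finite, then $\Pic\cat D(P)\cong\lim_m\Pic(P_m)$. In particular there is an isomorphism $N_\fm(A)\to\Pic^0\cat D(A)$, $a\mapsto L_a$, where $L_a$ has components $\exp(a_{A_m})$.
\end{Prop}

\begin{proof}
The local rings $\pi_0P_m$ have finite length over $R$, so they form a Mittag-Leffler system, and so do their groups of units. The Milnor sequence gives the first claim. Likewise $\pi_{-1}A=\lim_m\pi_{-1}A_m$, and Lemma~\ref{lem:N} identifies $N_\fm(A)$ with $\lim_mN(A_m)$. Now apply Theorem~\ref{thm:artin}.
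\end{proof}

To study $L_a$ at other primes we need to localize $\cat D(A)$. This is done in the Ind-completion of the dualizable objects, as in \cite{BS24,NPR24}.

\begin{Not}\label{not:T}
Completion extends to a colimit-preserving symmetric monoidal functor $i\colon\Mod(P)\to\Ind\cat D(P)$. Its right adjoint $\Gamma$ preserves colimits, so
\begin{equation}\label{eq:projection}
\Gamma(iX\otimes M)\simeq X\otimes_P\Gamma M.
\end{equation}
If $P$ is finite, then $i$ is fully faithful.

Fix a prime $\fq$ of $R$ and a Koszul quotient $B$ of $A$ at $\fq$. Let $\cat T(P)$ be the category of modules over $i(B\otimes_AP)$ in $\Ind\cat D(P)$. We regard $B\otimes_AP$-modules as objects of $\cat T(P)$ through $i$. For $M\in\cat T(A[\lambda])$, write $M(n,j)$ for its base change to $\cat T(A[\lambda]/(\lambda-n)^j)$. Then
\[
\Gamma M(n,j)\simeq\Gamma M/(\lambda-n)^j,
\]
as one checks on objects of $\cat D(A[\lambda])$ and extends by colimits.
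\end{Not}

\begin{Lem}\label{lem:rigidity}
Let $M\in\cat T(A[\lambda])$ be invertible, and suppose that the homotopy groups of $\Gamma M$ and $\Gamma M^{-1}$ are finitely generated over $R_\fq\otimes_RR'$.
\begin{enumerate}
\item If $M(n,1)$ is trivial for all $n\in\Z$, then $M(n,2)$ is trivial for some $n$.
\item If $M(0,j)$ is trivial for all $j$, then $M(n,1)$ is trivial for all but finitely many $n$.
\end{enumerate}
\end{Lem}

\begin{proof}
The ring $D\coloneqq k(\fq)\otimes_RR'$ is a localization of $R'/\fq R'\subseteq(R/\fq)[[\lambda]]$. So it is a noetherian domain, and the ideals $(\lambda-n)$ are distinct primes of height one with residue field $k(\fq)$.

A pair of maps $s\colon\mathbf 1\to M$ and $s'\colon M\to\mathbf 1$ gives an element $s's\in\pi_0(B\otimes_AA')$. Let $g$ be its image in $D$. If $g\notin(\lambda-n)$, then $s's$ becomes a unit in the local ring $\pi_0B[\lambda]/(\lambda-n)^j$, so the unit object is a retract of $M(n,j)$. This local ring is also the endomorphism ring of $M(n,j)$. Hence
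\begin{equation}\label{eq:criterion}
g\notin(\lambda-n)\quad\Longrightarrow\quad M(n,j)\text{ is trivial for all }j.
\end{equation}

For (a), note that a prime ideal contains at most one of the elements $\lambda-n$. By finite generation and periodicity, we can choose $n$ such that $\lambda-n$ acts injectively on $\pi_*\Gamma M$ and $\pi_*\Gamma M^{-1}$. A trivialization of $M(n,1)$ and its inverse then lift to maps $s$ and $s'$, and \eqref{eq:criterion} applies.

For (b), choose $j$ such that $\lambda^{j-1}$ kills the $\lambda$-power torsion of $\pi_{-1}\Gamma M$ and $\pi_{-1}\Gamma M^{-1}$. Let $s_j\in\pi_0(\Gamma M/\lambda^j)$ be a trivialization, with reduction $s_1\in\pi_0(\Gamma M/\lambda)$. Their boundaries in $\pi_{-1}\Gamma M$ satisfy $\partial s_1=\lambda^{j-1}\partial s_j=0$. So $s_1$ lifts to a map $s$. In the same way a trivialization of $M^{-1}(0,1)$ lifts to a map $s'$. Now $g\notin(\lambda)$, so $g\ne0$, and $g$ lies in only finitely many primes of height one. We conclude by \eqref{eq:criterion}.
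\end{proof}

The following proposition is the main step of the paper. It says that the exponential formed at the closed point agrees with the exponential formed at $\fq$.

\begin{Prop}\label{prop:key}
Let $a\in N_\fm(A)$ and $b\in N(B)$. Then $B\otimes L_a\simeq\exp(b)$ in $\cat T(A)$ if and only if $a_B=b$.
\end{Prop}

\begin{proof}
By the naturality in Proposition~\ref{prop:family}, there is an invertible object $\mathcal L\in\cat D(A[\lambda])$ with components $E(a_{A_m})$. Put
\[
M\coloneqq E(b)^{-1}\otimes\mathcal L\in\cat T(A[\lambda]),\qquad
\Delta\coloneqq\exp(-b)\otimes L_a\in\cat T(A).
\]
The modules $E(b)^{\pm1}$ are perfect over $A_\fq[\lambda]$. By \eqref{eq:projection} and Lemma~\ref{lem:limit}, $M$ satisfies the finiteness hypothesis of Lemma~\ref{lem:rigidity}.

Fix $n$ and $j$, and write $\varepsilon=\lambda-n$ and $P=A[\varepsilon]/\varepsilon^j$. We claim that
\begin{equation}\label{eq:fibers}
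M(n,j)\simeq\Delta^{\otimes n}\otimes\exp\bigl(\varepsilon(a_B-b)\bigr)
\end{equation}
in $\cat T(P)$, where the exponential is formed over the artinian $\Ei$-ring $B[\varepsilon]/\varepsilon^j$. To see this, consider the artinian $\Ei$-ring
\[
U\coloneqq\Q[u^{\pm1}]\otimes\Q[\varepsilon]/\varepsilon^j\otimes\Sym(\Q[-1]),
\]
with generator $\theta$ in degree $-1$. We have $\varepsilon\theta\in N(U)$. Choose a map $U\to P$ with $\varepsilon\mapsto\varepsilon$ and $\theta\mapsto a$, and let $W\in\Pic(P)$ be the image of $\exp(\varepsilon\theta)$. By naturality, the image of $W$ over any artinian $P$-algebra is $\exp(\varepsilon a)$. The components of $\mathcal L$ over the $P_m$ are $\exp(na+\varepsilon a)$, so Proposition~\ref{prop:formal} shows that $\mathcal L$ becomes $L_a^{\otimes n}\otimes W$ in $\cat D(P)$. Over $B[\varepsilon]/\varepsilon^j$, the module $W$ becomes $\exp(\varepsilon a_B)$ and $E(b)$ becomes $\exp(nb+\varepsilon b)$. This proves \eqref{eq:fibers}.

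Suppose that $\Delta$ is trivial. Then every $M(n,1)$ is trivial, so some $M(n,2)$ is trivial by Lemma~\ref{lem:rigidity}(a). Since $i$ is fully faithful, $\exp(\varepsilon(a_B-b))$ is trivial in $\Pic(B[\varepsilon]/\varepsilon^2)$. By Theorem~\ref{thm:artin} we get $\varepsilon(a_B-b)=0$, and so $a_B=b$.

Suppose that $a_B=b$. Then every $M(0,j)$ is trivial, so $\Delta^{\otimes n}$ is trivial for almost all $n$ by Lemma~\ref{lem:rigidity}(b). Taking two consecutive values of $n$ shows that $\Delta$ is trivial.
\end{proof}

\begin{Thm}\label{thm:complete}
Let $A$ be periodic and noetherian with $(\pi_0A,\fm)$ complete local. Then
\[
\Pic\bigl(\Mod(A)^\wedge_\fm\bigr)\cong\Z/2\oplus N_\fm(A).
\]
The object $L_a$ lies in the subgroup $\Pic(A)$ if and only if $a\in N(A)$. In that case $\log(B\otimes_AL_a)=a_B$ for every artinian $A$-algebra $B$.
\end{Thm}

\begin{proof}
The isomorphism follows from Lemma~\ref{lem:limit} and Proposition~\ref{prop:formal}, and $\Pic(A)$ is a subgroup because $i$ is fully faithful.

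Suppose that $L_a\in\Pic(A)$. For a Koszul quotient $B$, Proposition~\ref{prop:key} applied to $b=\log(B\otimes_AL_a)$ gives $a_B=b$. In particular $a_B\in N(B)$, so $a\in N(A)$ by Lemma~\ref{lem:N}(b). The formula for an arbitrary artinian $B$ follows by naturality.

Conversely, let $a\in N(A)$, and let $Z$ be the cofiber of the counit $i\Gamma L_a\to L_a$. For every Koszul quotient $B$ we have $a_B\in N(B)$, so $B\otimes L_a$ lies in the image of $i$ by Proposition~\ref{prop:key}. By \eqref{eq:projection} this gives $B\otimes Z=0$, and hence $B\otimes_A\Gamma(T\otimes Z)=0$ for all $T\in\cat D(A)$. Lemma~\ref{lem:detect} shows that $\Gamma(T\otimes Z)=0$ for all such $T$, so $Z=0$. The same applies to $L_{-a}$. As $i$ is fully faithful and symmetric monoidal, $\Gamma L_a$ is an invertible $A$-module with completion $L_a$.
\end{proof}

\section{The logarithm}\label{sec:log}

We now descend the logarithm from the completions.

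\begin{Def}
Let $A$ be periodic and noetherian. A \emph{logarithm} of $L\in\Pic^0(A)$ is a class $a\in\pi_{-1}A$ such that $a_B=\log(B\otimes_AL)$ for every artinian $A$-algebra $B$.
\end{Def}

A logarithm is unique by Lemma~\ref{lem:detect}, and lies in $N(A)$ by Lemma~\ref{lem:N}(b). Logarithms are additive in $L$, and they are preserved by all maps of periodic noetherian $\Ei$-rings.

\begin{Prop}\label{prop:exists}
Let $A$ be periodic and noetherian. Every $L\in\Pic^0(A)$ has a logarithm. It vanishes if and only if $\pi_0L$ is an invertible $\pi_0A$-module and $\pi_*L=\pi_*A\otimes_{\pi_0A}\pi_0L$.
\end{Prop}

\begin{proof}
Put $R=\pi_0A$ and $V=\pi_{-1}A$. Suppose first that $(R,\fm)$ is local, and argue by induction on its dimension. By Theorem~\ref{thm:complete}, $L$ has a logarithm $\widehat a\in\widehat V$ over the completion $\widehat A$. By induction it has a logarithm $a_\fp\in V_\fp$ over $A_\fp$ for each $\fp\ne\fm$. Uniqueness over $\widehat A\otimes_AA_\fp$ shows that $\widehat a$ and $a_\fp$ agree in $\widehat V\otimes_RR_\fp$. So the class of $\widehat a$ in $\widehat V/V$ is $\fm$-power torsion. But $\widehat V/V$ has no such torsion, since $V\to\widehat V$ is an isomorphism on local cohomology at $\fm$. Thus $\widehat a\in V$, and its image in $V_\fp\subseteq\widehat V\otimes_RR_\fp$ is $a_\fp$. Every map from $A$ to an artinian $\Ei$-ring factors through $\widehat A$ or through some $A_\fp$ with $\fp\neq\fm$, so $\widehat a$ is a logarithm of $L$.

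In general we now have logarithms $a_\fp\in V_\fp$ for all $\fp$, compatible under localization. Extend $a_\fp$ to a section $s$ of $V$ on a neighborhood of $\fp$, chosen so small that every associated prime of $V$ in it is contained in $\fp$. For $\fq$ in this neighborhood, $s$ and $a_\fq$ agree at all associated primes of $V_\fq$, so they agree in $V_\fq$. Hence the $a_\fp$ glue to an element of $V$, which is a logarithm of $L$.

If the logarithm vanishes, then $L$ is trivial over the completion of $A$ at every maximal ideal, by Theorem~\ref{thm:complete}. As the homotopy groups of $L$ are finitely generated, the stated description of $\pi_*L$ follows by faithful flatness. Conversely, a module with this description is trivial over every artinian $A$-algebra.
\end{proof}

\begin{Thm}\label{thm:log}
For every noetherian $A$ there is a natural exact sequence
\[
0\longrightarrow\Pic(\pi_*A)\longrightarrow\Pic(A)\xrightarrow{\ \log\ }N(A).
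\]
\end{Thm}

\begin{proof}
We may assume that $\Spec(\pi_0A)$ is connected. Let $L\in\Pic^0(A)$. By naturality, the logarithm of $A[u^{\pm1}]\otimes_AL$ has the same image under the two maps $A[u^{\pm1}]\to A[u_0^{\pm1},u_1^{\pm1}]$. So it lies in $\pi_{-1}A$, hence in $N(A)$, and we call it $\log L$. Since $\log\Sigma^2A=0$, we can extend $\log$ to $\Pic(A)$ by setting $\log\Sigma A=0$.

By Proposition~\ref{prop:exists}, $\log L=0$ if and only if $(\pi_*L)[u^{\pm1}]$ is an invertible graded module over $(\pi_*A)[u^{\pm1}]$. This holds if and only if $\pi_*L$ is invertible over $\pi_*A$, that is, if and only if $L$ comes from $\Pic(\pi_*A)$.
\end{proof}

\section{The image of the logarithm}\label{sec:image}

Theorem~\ref{thm:complete} exponentiates a decomposable class over each completion. We first replace the completion by an \'etale neighborhood. For this we use Popescu's theorem that a regular map of noetherian rings is a filtered colimit of smooth maps \cite{Pop86}.

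\begin{Prop}\label{prop:etale}
Let $A$ be periodic and noetherian, suppose that $R=\pi_0A$ is a G-ring, and let $a\in N(A)$. There are a faithfully flat \'etale $A$-algebra $B$ and an $L\in\Pic^0(B)$ with $\log L=a_B$.
\end{Prop}

\begin{proof}
Fix a prime $\fp$ and let $\widehat A$ be the completion of $A_\fp$, so that $\pi_*\widehat A=\pi_*A\otimes_R\widehat R$ with $\widehat R=\widehat{R_\fp}$. Call an $R$-algebra $T$ \emph{standard} if it is \'etale over a polynomial algebra $R[t_1,\dots,t_m]$. By \cite[\S7.5]{Lur17}, it lifts to an \'etale $A[t_1,\dots,t_m]$-algebra $A_T$. We have $\pi_*A_T=\pi_*A\otimes_RT$, and homotopy classes of $A$-algebra maps $A_T\to C$ correspond bijectively to $R$-algebra maps $T\to\pi_0C$.

The map $R\to\widehat R$ is regular, $\widehat R$ is local, and smooth algebras are Zariski locally standard. Popescu's theorem therefore gives the following statement.
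\begin{itemize}
\item[$(*)$] Suppose given a map $A_T\to\widehat A$, finitely many classes in its kernel on homotopy, and finitely many classes in $\pi_*\widehat A$. Then the map factors through some $A_{T'}$ in which the former classes vanish and to which the latter lift.
\end{itemize}
It follows that every map $F\to\widehat A$ from a finite cell $A$-algebra factors through some $A_T$. Indeed, let $F=F'\mm c$, and suppose by induction that $F'\to\widehat A$ factors through $A_T$. By $(*)$ we may assume that $c$ is null in $A_T$. The image in $\widehat A$ of a chosen nullhomotopy differs from the given one by a class in $\pi_*\widehat A$. By $(*)$ again we can lift this class and correct the choice.

By Lemma~\ref{lem:N}(a) and Theorem~\ref{thm:complete}, there is $\widehat L\in\Pic^0(\widehat A)$ with logarithm $a_{\widehat A}$. Picard groups commute with filtered colimits \cite[\S2.4]{MS16}, so $\widehat L$ is defined over a finite cell $A$-algebra. Hence it comes from some $L\in\Pic(A_T)$. Using $(*)$ twice more, we arrange that $L$ has dimension $1$, and then that $\log L=a_{A_T}$. The smooth $R$-algebra $T$ has a point over $\fp$, so it has a section over an \'etale neighborhood of $\fp$. We base change $L$ along this section. Finitely many such neighborhoods cover $\Spec R$.
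\end{proof}

\begin{Thm}\label{thm:image}
Let $A$ be noetherian, and suppose that $\pi_{\ev}A$ is a G-ring. There is a natural homomorphism $\delta\colon N(A)\to H^2(\mathfrak X_A,\Gm)$ whose kernel is the image of the logarithm.
\end{Thm}

\begin{proof}
Let $B$ be a faithfully flat \'etale algebra over $A[u^{\pm1}]$, and let $B^\bullet$ be the \v Cech nerve of $A\to B$. This map is descendable, since $A$ is a retract of $A[u^{\pm1}]$ as a module. Each $B^n$ is periodic and noetherian. The schemes $X_n=\Spec(\pi_0B^n)$ form the \v Cech nerve of the smooth cover $X_0\to\mathfrak X_A$, and $\pi_jB^\bullet$ is a resolution of $\pi_jA$ by faithful flatness.

For a periodic noetherian $C$, put $J(C)=\log\Pic^0(C)$. Let $\pic^0(C)$ and $\pic^{\mathrm{alg}}(C)$ consist of the components of $\pic(C)$ in $\Pic^0(C)$ and in $\Pic(\pi_0C)$ respectively. Proposition~\ref{prop:exists} gives a natural fiber sequence
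\[
\pic^{\mathrm{alg}}(C)\longrightarrow\pic^0(C)\longrightarrow J(C).
\]
Totalizing over $B^\bullet$, we obtain an exact sequence
\begin{equation}\label{eq:gerbe}
\Pic^0(A)\xrightarrow{\ \log\ }\{a\in\pi_{-1}A\mid a_B\in J(B)\}\longrightarrow\pi_{-1}\Tot\pic^{\mathrm{alg}}(B^\bullet).
\end{equation}

We identify the last group. The $1$-truncation of $\pic^{\mathrm{alg}}(B^n)$ is the Picard groupoid of $X_n$, that is, $\tau_{\ge0}(R\Gamma(X_n,\Gm)[1])$. In degrees $j\ge2$ its homotopy groups are $\pi_{j-1}B^n$, and these have no higher cohomology in the cosimplicial direction. So $\Tot\tau_{\ge2}\pic^{\mathrm{alg}}(B^\bullet)$ has homotopy in degrees $\ge2$, and \eqref{eq:tot} gives
\[
\pi_{-1}\Tot\pic^{\mathrm{alg}}(B^\bullet)\cong\ker\bigl(H^2(\mathfrak X_A,\Gm)\to H^2(X_0,\Gm)\bigr).
\]
The sequences \eqref{eq:gerbe} are compatible with refinement of $B$ and with base change in $A$. Since $\pi_0A[u^{\pm1}]\cong\pi_{\ev}A$, Proposition~\ref{prop:etale} shows that every $a\in N(A)$ lies in the middle term for some $B$. This defines $\delta$, and the exactness of \eqref{eq:gerbe} identifies its kernel.
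\end{proof}

\begin{Cor}\label{cor:regular}
Let $A$ be periodic and noetherian. If $R=\pi_0A$ is a G-ring and $R_{\mathrm{red}}$ is regular, then $\Pic(A)/\Pic(\pi_*A)\cong N(A)$.
\end{Cor}

\begin{proof}
We have $H^2(\Spec R,\Gm)\cong H^2(\Spec R_{\mathrm{red}},\Gm)$, and by regularity a class in this group is zero if it vanishes at the generic points \cite{Gro68}. For a minimal prime $\fp$ the $\Ei$-ring $A_\fp$ is artinian, so its logarithm is onto by Theorem~\ref{thm:artin}. By naturality, $\delta=0$.
\end{proof}

\section{Examples}\label{sec:examples}

We close with two calculations, followed by examples showing that both obstacles from the introduction occur.

\begin{Exa}\label{exa:torus}
Let $V$ be a finite-dimensional vector space over a field $k$ of characteristic zero, and let $A=\Sym_k(V[-1])[u^{\pm1}]$. Then $A$ is artinian and $\pi_{-1}A=\bigoplus_{j\ge0}\Lambda^{2j+1}V$. The suspension embeds $V$ in $\pi_0(\kappa\otimes_A\kappa)=\Sym_k(V)$ and kills products. Therefore
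\[
\Pic(A)\cong\Z/2\oplus\bigoplus_{j\ge1}\Lambda^{2j+1}V.
\]
\end{Exa}

\begin{Exa}
Let $X$ be a simply connected finite complex, and let $A=C^*(X;\Q)[u^{\pm1}]$ be its rationalized complex $K$-theory. By the Eilenberg--Moore theorem, $\kappa\otimes_A\kappa\simeq C^*(\Omega X;\Q)[u^{\pm1}]$, and $\sigma$ is the cohomology suspension up to sign. Rationally, the kernel of the latter is the annihilator of the spherical homology classes. Hence
\[
\Pic(A)\cong\Z/2\oplus\{a\in H^{\mathrm{odd}}(X;\Q)\mid f^*a=0\text{ for all maps }f\colon S^n\to X\}.
\]
\end{Exa}

\begin{Exa}
Let $A=\Q[[t]][u^{\pm1}]\otimes\Sym(\Q[-1])$, with generator $\theta$ in degree $-1$. If $f\in\fp$, then $f\theta\in N_\fp(A)$. The converse follows by mapping to $k(\fp)[u^{\pm1}]\otimes\Sym(\Q[-1])$ and using Example~\ref{exa:torus}. So $N_\fm(A)=t\Q[[t]]\theta$ and $N(A)=0$, and Theorem~\ref{thm:complete} gives
\[
\Pic(A)\cong\Z/2,\qquad\Pic\bigl(\Mod(A)^\wedge_\fm\bigr)\cong\Z/2\oplus t\Q[[t]].
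\]
\end{Exa}

\begin{Exa}\label{exa:cone}
Let $C$ be a smooth plane quartic over $\mathbb C$, let $Y$ be the total space of $\omega_C^{-1}$, and put $A=R\Gamma(Y,\mathcal O_Y)$. Then $\pi_0A$ is the canonical ring of $C$, and the only other nonzero homotopy group is
\[
\pi_{-1}A=H^1(C,\mathcal O_C)\oplus H^1(C,\omega_C).
\]
This module is supported at the vertex of the cone $\Spec(\pi_0A)$. By Serre duality, its second summand is spanned by a product of a class in $H^0(C,\omega_C)$ and a class in $H^1(C,\mathcal O_C)$. Hence $N(A)\ne0$.

On the other hand, $\Perf(A)$ is the thick subcategory of $\Perf(Y)$ generated by $\mathcal O_Y$. An invertible object in it is a shift of a line bundle pulled back from $C$. Its restriction to the zero section lies in the thick subcategory generated by $\mathcal O_C$, where all cohomology sheaves are iterated extensions of $\mathcal O_C$. So the line bundle is trivial and $\Pic(A)\cong\Z$. By Theorem~\ref{thm:image}, the map $\delta$ is injective and nonzero. The last term in Theorem~\ref{thm:B} therefore cannot be omitted, even for algebras with homotopy of finite type over a field.
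\end{Exa}

\end{document}
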